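\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\Delta_f}
\newcommand{\na}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{A Petrovsky criterion for steady K\"ahler Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
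We determine which K\"ahler classes on the $A_\infty$ surface of Anderson-Kronheimer-LeBrun contain a complete steady gradient K\"ahler Ricci soliton with proper potential function. In contrast with the resolutions of the $A_k$ singularities, not every class does. The answer is an integral test whose threshold is the law of the iterated logarithm. No symmetry or curvature condition is assumed, and we show that every such soliton is toric.
\end{abstract}

\maketitle

\section{Introduction}

A Riemannian manifold $(M,g)$ together with a smooth function $f$ is a steady gradient Ricci soliton when
\begin{equation}
\Ric+\na^2f=0.
\end{equation}
We say that the potential function $f$ is proper if $f(x)\to-\infty$ as $x\to\infty$. When $g$ is K\"ahler, one speaks of a steady gradient K\"ahler Ricci soliton. The Ricci form is then exact, and these metrics are close relatives of the Ricci flat K\"ahler metrics. The basic existence problem for them is that of Calabi: on a given noncompact manifold with trivial canonical bundle, which K\"ahler classes contain a complete soliton?

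The first examples are the cigar of Hamilton and the solitons of Cao \cite{Cao}. Biquard-Macbeth \cite{BM} found solitons in the small K\"ahler classes of crepant resolutions of $\C^n/\Gamma$, and Sch\"afer \cite{Sch} constructed asymptotically cylindrical ones. Further families on $\C^n$ are due to Apostolov-Cifarelli \cite{AC} and Chan-Conlon-Lai \cite{CCL}; see also Tran \cite{Tran} for a recent structure theory on surfaces. Conlon-Deruelle \cite{CD} showed that on an equivariant crepant resolution of a Calabi-Yau cone the K\"ahler class presents no obstruction at all. We record the case that we shall use.

\begin{thm}\cite[Theorem A]{CD}\label{CD}
Let $\pi$ be the minimal resolution of $\C^2/\Z_k$, where $\Z_k\subset SU(2)$ acts diagonally on $(w_1,w_2)$ and $k\ge2$. Put $r=|w|$, $t=\log r^2$, $X=2r\p_r$ and $\hat\omega=\frac i2\p\bar\p\, t^2$, with associated metric $\hat g$. Then every K\"ahler class on the resolution contains a complete steady gradient K\"ahler Ricci soliton $\omega$ with $-\na f=X$, $\cL_{JX}\omega=0$ and
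\[
\big|\hat\na^i\cL_X^{(l)}(\pi_*\omega-\hat\omega)\big|_{\hat g}=O(t^{-\ve-i/2-l})\quad\text{for all } i,l\ge0,\ \ve\in(0,1).
\]
It is unique with these properties up to the flow of $X$.
\end{thm}

All of these solitons live on manifolds of finite topological type. For Ricci flat metrics, the first step beyond finite type was taken by Anderson-Kronheimer-LeBrun \cite{AKL} (see also \cite{Goto}), who let $k=\infty$. When their centres lie on a line and go to infinity in both directions, the underlying complex surface is the following one, which we denote by $M$ from now on. Take charts $\Omega_j=\C^2$, $j\in\Z$, with coordinates $(a_j,b_j)$, and glue them by
\begin{equation}\label{glue}
a_{j+1}=a_j^2b_j,\qquad b_{j+1}=a_j^{-1}.
\end{equation}
The function $z=a_jb_j$ and the form $da_j\wedge db_j$ do not depend on $j$. Let $p_j$ be the origin of $\Omega_j$. The set $\{z=0\}$ is an infinite chain of $(-2)$-spheres $C_j$, where $C_j$ is the closure of $\{b_j=0\}$ in $M$ and joins $p_j$ to $p_{j+1}$. The torus $\T$ that rotates $a_0$ and $b_0$ acts on all of $M$. The open set $M_N=\bigcup_{|j|\le N}\Omega_j$ is the minimal resolution of $\C^2/\Z_{2N+1}$.

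A K\"ahler class on $M$ is determined by the areas $\alpha_j>0$ of the spheres $C_j$. We encode it by the points $y_j\in\R$ and the counting function $\nu$ given by
\begin{equation}\label{yj}
y_0=0,\qquad y_{j+1}-y_j=\frac{\alpha_j}{4\pi},\qquad \nu(L)=\#\{j:|y_j|\le L\}\le\infty.
\end{equation}
The Ricci flat metric of \cite{AKL} with these areas is defined exactly when
\begin{equation}\label{AKL}
\sum_{j\ne0}|y_j|^{-1}<\infty.
\end{equation}
We have not seen the corresponding question for solitons treated in the literature.

\begin{question}\label{Q}
Does the existence statement of Theorem \ref{CD} survive when $k=\infty$? If not, which K\"ahler classes on $M$ contain a complete steady gradient K\"ahler Ricci soliton with proper potential function?
\end{question}

Our main theorem answers Question \ref{Q} completely. There is an obstruction, and it is not \eqref{AKL}.

\begin{thm}\label{main}
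Let $(\alpha_j)_{j\in\Z}$ be positive numbers. The following are equivalent:
\begin{enumerate}
\item[(a)] $M$ carries a complete steady gradient K\"ahler Ricci soliton with proper potential function in which $C_j$ has area $\alpha_j$ for every $j$;
\item[(b)] there is a constant $c>0$ such that
\begin{equation}\label{P}
\int_1^\infty\exp\Big(-\frac{cL}{\nu(L)}\Big)\,\frac{dL}{L}<\infty .
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}\label{LIL}
A soliton as in Theorem \ref{main}(a) exists if
\[
\liminf_{|j|\to\infty}\frac{|y_j|}{|j|\log\log|j|}>0,
\]
and it does not exist if $y_j=o(j\log\log j)$ as $j\to+\infty$.
\end{cor}

For instance, there is no such soliton in which all the spheres have the same area. On the other hand, there is one with $\alpha_j=\log(|j|+2)$, although \eqref{AKL} fails for this class. We know of no earlier example in which the existence of a steady soliton depends on the K\"ahler class in this way.

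Statement (a) carries no symmetry assumption. This is made possible by the following rigidity result.

\begin{thm}\label{sym}
Every complete steady gradient K\"ahler Ricci soliton on $M$ with proper potential function is $\T$-invariant, after pulling back by an automorphism of $M$ that preserves each $C_j$.
\end{thm}

Theorems \ref{main} and \ref{sym} also determine the range of the volume growth.

\begin{cor}\label{vol}
For a soliton as in Theorem \ref{sym}, let $\mathcal V(S)$ be the volume of $\{-f\le S\}$. Then $S^{-3/2}\mathcal V(S)\to\infty$ and $S^{-2}\mathcal V(S)\to0$ as $S\to\infty$. For every $\gamma\in(\frac32,2)$ there is such a soliton with $C^{-1}S^\gamma\le\mathcal V(S)\le CS^\gamma$ for large $S$.
\end{cor}

\begin{remark}
Properness of $f$ is assumed throughout, and we do not determine how many solitons an admissible class contains. At $p_j$ the Ricci tensor has eigenvalues of size comparable to $|j|$ (see \eqref{EZ}). Hence the estimates of \cite{Chan, CMZ, CZ}, which require the curvature to decay or to be bounded, are not available here. The only general curvature inequality we use is $R\ge0$.
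\end{remark}

The method comes from the work of Chan-Zhu \cite{CZ} on the curvature decay of steady solitons, which builds on Brendle \cite{Br} and Munteanu-Wang \cite{MW}. There $-f$ is read as a backward time, so that an elliptic equation on the soliton becomes nearly parabolic along the level sets. Smallness that is known only on a divergent sequence of level sets is then carried inward by the maximum principle. We apply this idea to the volume form instead of the curvature. Modulo the flow of $J\na f$, the level sets move by the two dimensional Ricci flow, up to one second order term in time. This gives Theorem \ref{sym}. In the toric case, the inverse square $U$ of the area of the orbits solves a similar equation, and the moment polygon plays the role of a space-time domain. A bound on $U$ can be carried inward from infinity exactly when the polygon opens fast enough. The critical width at time $s$ is $\sqrt{s\log\log s}$, as in the classical test of Petrovsky \cite{Pet} for the heat equation. The constant $c$ in \eqref{P} is free because the diffusion coefficient $1/U$ is itself unknown.

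Section 2 fixes the notation and puts the solitons in a normal form. Theorem \ref{sym} is proved in Section 3, and the equation for $U$ is derived in Section 4. Section 5 shows that \eqref{P} is necessary. In Section 6 we show that it is sufficient and deduce the corollaries.

\section{Preliminaries}

Consider a complete steady gradient K\"ahler Ricci soliton with nonconstant potential. Write $v=-f$ and $\D=\Delta+\na v\cdot\na$. The vector field $\na v$ is real holomorphic and $J\na v$ is Killing. The function $R+|\na v|^2$ is constant by Hamilton \cite{Ham}, and $R\ge0$ by Chen \cite{Chen}. After scaling $g$ we therefore have
\begin{equation}\label{basic}
\D v=R+|\na v|^2=1,\qquad |\na v|\le1 .
\end{equation}
We shall need the following standard gradient estimate.

\begin{lma}\label{bern}
Let $0\le\eta\le1$ be a smooth function with compact support and $|\na\eta|+|\D\eta|\le\Lambda$. If $\D F=\lambda F$ near $\operatorname{supp}\eta$ for a constant $\lambda$, then $\eta|\na F|\le C(\Lambda,\lambda)\sup_{\operatorname{supp}\eta}|F|$.
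\end{lma}

\begin{proof}
The Bochner formula gives $\D|\na F|^2=2|\na^2F|^2+2\lambda|\na F|^2$. Hence $\D(\eta^2|\na F|^2)\ge-C|\na F|^2$ with $C=C(\Lambda,\lambda)>0$, and
\[
\D\big(\eta^2|\na F|^2+CF^2\big)\ge C|\na F|^2+2C\lambda F^2 .
\]
At a maximum of $\eta^2|\na F|^2+CF^2$ over $\operatorname{supp}\eta$, either $\eta=0$ or $|\na F|^2\le2|\lambda|F^2$.
\end{proof}

Given $\theta\in\R$, put $\beta_j=j+\frac12+\theta$. Define real holomorphic vector fields $E=E_\theta$ and $Z$ on $M$ by
\begin{equation}\label{EZ}
Ea_j=\tfrac12\beta_ja_j,\qquad Eb_j=-\tfrac12\beta_{j-1}b_j,\qquad Za_j=\tfrac12a_j,\qquad Zb_j=-\tfrac12b_j .
\end{equation}
Then $JE$ and $JZ$ generate $\T$, the flow of $JZ$ has period $4\pi$, and $E=\beta_jZ$ along $C_j$. On the universal cover of $M^\circ=\{z\ne0\}$ we use the holomorphic coordinates
\[
s+i\varsigma=2\log z,\qquad \zeta=\xi+i\vt=2\log a_0-2\beta_0\log z .
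\]
In these coordinates $E=\p_s$, $JE=\p_\varsigma$, $Z=\p_\xi$ and $JZ=\p_\vt$, and
\begin{equation}\label{logs}
\log|a_j|^2=\beta_js+\xi,\qquad \log|b_j|^2=-\beta_{j-1}s-\xi .
\end{equation}
Let $dV_0$ be the Euclidean volume form of any of the charts, and $\operatorname{div}_0$ its divergence. From \eqref{EZ},
\begin{equation}\label{dV0}
\operatorname{div}_0E=1,\qquad \operatorname{div}_0Z=0,\qquad dV_0(E,JE,Z,JZ)=\tfrac1{16}|z|^2 .
\end{equation}

\begin{definition}
A normalized soliton on $M$ or $M_N$ is a complete K\"ahler metric $g$ with a function $v$ tending to $+\infty$ at infinity, such that for some $\theta\in[-\frac12,\frac12)$,
\[
\na v=E,\qquad v(p_0)=0,\qquad dV_g=16e^{-v}dV_0 .
\]
\end{definition}

The Ricci form of such a metric is $i\p\bar\p v$, so it is a steady soliton with $f=-v$. Moreover $\D F=\operatorname{div}_0\na F$, so \eqref{basic} holds. The backward flow of $E$ takes each point of $M^\circ$ to $p_0$ if $\beta_0>0$. If $\beta_0=0$, it takes each such point to $C_0$, on which $E=0$. In both cases $v\geq0$. On $M^\circ$ we set
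\begin{equation}\label{q}
q=e^{s-v}=dV_g(E,JE,Z,JZ).
\end{equation}
Since $s,\xi,\vt$ are pluriharmonic,
\begin{equation}\label{harm}
\D s=1,\qquad \D\xi=\D\vt=\D\log q=0 .
\end{equation}

\begin{lma}\label{normal}
A complete steady gradient K\"ahler Ricci soliton on $M$ with proper potential becomes a normalized soliton after scaling, adding a constant to $f$, shifting the index $j$, and pulling back by an automorphism that preserves each $C_j$.
\end{lma}

\begin{proof}
Assume \eqref{basic} and let $X=\na v$. Both $X$ and $JX$ are complete. The function $z$ is constant on each irreducible compact curve and its nonzero fibres are copies of $\C^*$. So the $C_j$ are the only such curves, and the flow of $X$ preserves each of them. Thus $Xa_j/a_j$ and $Xb_j/b_j$ are holomorphic on $\Omega_j$, and $X=h_1E_0+h_2Z$ with $h_1,h_2$ holomorphic on $M$.

The monomial $z^ka_0^l=a_j^{k-jl+l}b_j^{k-jl}$ is holomorphic in every chart only if $l=0$ and $k\ge0$. By Laurent expansion, all holomorphic functions on $M$ are therefore entire functions of $z$. The field $X$ projects to the complete field $\frac12h_1(z)z\p_z$ on $\C$, so $h_1$ is constant. At $p_0$ we have $X=0$ and $R=1$, and the linearization of $X$ is $\na^2v=\Ric$. Hence $h_1=1$ and $\theta:=h_2(0)$ is real. Choose an entire function $k$ with $zk'=h_2-\theta$. The coordinates $(e^{-k(z)}a_j,e^{k(z)}b_j)$ again satisfy \eqref{glue}, and in them $X=E_\theta$. A shift of the index puts $\theta$ in $[-\frac12,\frac12)$, and we arrange that $v(p_0)=0$.

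The function $\log(dV_g/dV_0)+v$ is pluriharmonic on the simply connected manifold $M$. It is thus the real part of an entire function of $z$. Being invariant under $JE$, it is constant. By \eqref{dV0}, we can make the constant equal to $\log 16$ by pulling back under the flow of $E$.
\end{proof}

Finally, we note some properties of \eqref{P}. As $\nu$ is nondecreasing, condition (b) is unaffected by scaling or translating the $y_j$. For the same reason, for any fixed $b>1$ it is equivalent to
\begin{equation}\label{Psum}
\sum_{k\ge1}\exp\big(-c\,b^k/\nu(b^k)\big)<\infty\quad\text{for some }c>0 .
\end{equation}
In particular, it implies that $\nu$ is finite and $\nu(L)=o(L)$.

\section{Proof of Theorem \ref{sym}}

Let $(g,v)$ be a normalized soliton on $M$. As $v$ is invariant under $JE$, it is a function of $(s,\zeta)\in\R\times\C$, with period $4\pi$ in $\vt$. For fixed $\zeta$ it increases from $0$ to $\infty$, with $\p_sv=|\na v|^2\in(0,1]$. So in this section we regard $s$ and $q$ as functions of $(v,\zeta)\in(0,\infty)\times\C$. The next lemma describes the evolution of the level sets. Reductions of this kind go back to LeBrun \cite{LeB}.

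\begin{lma}\label{flow}
We have $q_v\ge0$, $q\to0$ as $v\to0$, and
\begin{equation}\label{qeq}
q_{vv}+q_v+\Delta_\zeta\log q=0,
\end{equation}
where $\Delta_\zeta=\p_\xi^2+\p_\vt^2$. Moreover,
\begin{equation}\label{ansatz}
g=|E|^{-2}\big(dv^2+(dv\circ J)^2\big)+(q+q_v)|d\zeta|^2 .
\end{equation}
\end{lma}

\begin{proof}
Since $s_v=|\na v|^{-2}\ge1$, we have $q_v=q(s_v-1)\ge0$. Also $s\to-\infty$ as $v\to0$. Let $h$ be the squared length of the component of $Z$ orthogonal to $E$ and $JE$. By \eqref{q}, $|\na v|^2h=q$. So $h=qs_v=q+q_v$, which gives \eqref{ansatz}. The vectors $\na v,\na\xi,\na\vt$ are mutually orthogonal, and the last two have squared length $1/h$. Hence by \eqref{basic} and \eqref{harm}, the function $F=\log q$ satisfies
\[
0=\D F=F_v+\frac{F_{vv}}{1+F_v}+\frac{\Delta_\zeta F}{q(1+F_v)} .
\]
Multiplying by $q(1+F_v)$ gives \eqref{qeq}.
\end{proof}

Fix $\vt_0\in\R$ and let $q^*(v,\xi,\vt)=q(v,\xi,2\vt_0-\vt)$. We need to control $q$ as $|\xi|\to\infty$.

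\begin{lma}\label{ends}
Let $\cK\subset(0,\infty)$ be a compact interval. The following hold uniformly in $\vt$.
\begin{enumerate}
\item[(a)] $|\log q|\le C(1+|\xi|)$ for $v\in\cK$. If $j\ge1$ and $\min\cK>v(p_{\pm j})$ for both signs, then $|\log q|\le|\xi|/j+C$ for $v\in\cK$.
\item[(b)] $\int_\cK|\log q-\log q^*|\,dv=o(|\xi|)$ as $|\xi|\to\infty$.
\end{enumerate}
\end{lma}

\begin{proof}
(a) By properness, $s$ is bounded above on $\{v\in\cK\}$, so we only need a lower bound for $s$. For $i\le j$, the map $(a_j,b_i,z)$ sends $\Omega_i\cup\dots\cup\Omega_j$ properly onto the surface $\{ab=z^{j-i+1}\}$. The preimage of the origin is the chain of spheres from $p_i$ to $p_j$, or the point $p_j$ if $i=j$. Suppose that $v<\min\cK$ on this chain. Then $\max(|a_j|,|b_i|)$ has a positive lower bound on $M^\circ\cap\{v\in\cK\}$. If $\beta=\min(\beta_j,-\beta_{i-1})$ is positive, \eqref{logs} gives $s\ge-|\xi|/\beta-C$.

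For the first claim, take $i=0$, with $j=0$ if $\beta_0>0$ and $j=1$ if $\beta_0=0$. Then $v=0$ on the chain. For the second claim, take $i=-j$, so that $\beta\ge j$. Since $E=\beta_lZ$ along $C_l$, the maximum of $v$ on the chain is attained at $p_j$ or $p_{-j}$.

(b) On each $C_l$, either $JE$ generates the rotations or $v$ is constant. Thus $v$ is $\T$-invariant on $\{z=0\}$. The union of the $\T$-orbits that meet $\{v\le\max\cK\}$ is compact, and within it $|\xi|\to\infty$ forces $z\to0$. So the oscillation of $v$ on such an orbit is at most some $\ve(\xi)$ with $\ve(\xi)\to0$.

The integral in (b) is the area of the part of the strip $\{(s,v):v\in\cK\}$ lying between the graphs of the increasing functions $v(\cdot,\xi,\vt)$ and $v(\cdot,\xi,2\vt_0-\vt)$. By (a), this region lies in $\{|s|\le C(1+|\xi|)\}$. Each of its slices $\{s=\text{const}\}$ has length at most $\ve(\xi)$.
\end{proof}

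The infinite length of the chain, in both directions, enters through the following lemma. Its second half uses the argument of Brezis-Merle \cite{BrM}. We fix a cutoff function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and write $\chi_\rho(\xi)=\chi(\xi/\rho)$.

\begin{lma}\label{small}
The function $\cQ(v)=\int_{\R\times[0,4\pi]}q\,d\xi\,d\vt$ is finite and $\cQ(0+)=0$. As $v\to\infty$,
\[
\cQ(v)=o(v)\qquad\text{and}\qquad\sup_\zeta q(v,\zeta)=o(v).
\]
\end{lma}

\begin{proof}
We have $dV_g=q\,ds\,d\varsigma\,d\xi\,d\vt$ and $s_v\ge1$, so $4\pi\int_0^S\cQ\,dv\le\operatorname{Vol}\{v\le S\}<\infty$. Since $q$ is monotone in $v$, it follows that $\cQ$ is finite, nondecreasing and continuous, with $\cQ(0+)=0$.

Let $\eta(v)\ge0$ be a test function supported in $\{v>\max v(p_{\pm j})\}$. Multiply \eqref{qeq} by $\eta\chi_\rho$, integrate by parts, and let $\rho\to\infty$. By Lemma \ref{ends}(a),
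\[
\int\cQ\,(\eta''-\eta')\,dv=-\lim_{\rho\to\infty}\int\eta\,\chi_\rho''\log q\le\frac{C_0}{j}\int\eta\,dv,
\]
with $C_0$ depending only on $\chi$. So $(\cQ'+\cQ)'\le C_0/j$ for large $v$, in the sense of distributions. As $\cQ'\ge0$, we get $\cQ\le C_0v/j+C(j)$ for every $j$. Thus $\cQ=o(v)$.

For $S\ge1$ put $Q_S=q(S,\cdot)/S$ and $\ve_S=\sup_{v\ge S}\cQ(v)/v$, so that $\ve_S\to0$. The integral of $Q_{2S}$ over any disc of radius $2$ is at most $\ve_S$. Choose $\eta\ge0$ supported in $[S,2S]$ with $\int\eta=1$ and $\int(|\eta'|+|\eta''|)\le C/S$, and let $\Lambda(\zeta)=\int\eta\log(q/S)\,dv$. Monotonicity and \eqref{qeq} give
\[
\log Q_S\le\Lambda\le\log(2Q_{2S}),\qquad|\Delta_\zeta\Lambda|\le CQ_{2S}.
\]
By the mean value formula and Jensen's inequality,
\begin{equation}\label{BMineq}
\log Q_S(\zeta)\le\log(C\ve_S)+C_1\int_{|\zeta'-\zeta|<1}\log\frac1{|\zeta-\zeta'|}\,Q_{2S}(\zeta')\,d\xi'd\vt' .
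\end{equation}
Take $S$ so large that $2C_1\ve_S\le1$. Let $B\subset B'$ be concentric discs of radii $1$ and $2$, and let $\lambda$ be the probability measure on $B'$ with density proportional to $Q_{2S}$. For $\zeta\in B$, \eqref{BMineq} and Jensen's inequality yield
\[
Q_S(\zeta)^2\le C\ve_S^2\int_{B'}\max\big(1,|\zeta-\zeta'|^{-1}\big)\,d\lambda(\zeta').
\]
Hence $\|Q_S\|_{L^2(B)}\le C\ve_S$ for every unit disc $B$. We use this with $2S$ in place of $S$ and apply the Cauchy-Schwarz inequality in \eqref{BMineq}. This gives $\sup Q_S\le C\ve_Se^{C\ve_S}\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{sym}:}]
By Lemma \ref{normal} we may assume that the soliton is normalized. We show that $q=q^*$ by combining a reflection with the usual $L^1$ contraction for logarithmic diffusion. To simplify the notation, let $\vt_0=0$.

The functions $w=q-q^*$ and $l=\log q-\log q^*$ have the same sign, and they vanish at $\vt=0$ and $\vt=2\pi$. Both $q$ and $q^*$ solve \eqref{qeq}, so Kato's inequality gives
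\[
|w|_{vv}+|w|_v+\Delta_\zeta|l|\ge0
\]
in the sense of distributions. Set
\[
I(v)=\int_{\R\times[0,2\pi]}|w|\sin\frac\vt2\,d\xi\,d\vt .
\]
Then $I$ is continuous and $0\le I\le\cQ$. We test the inequality with $\eta(v)\chi_\rho(\xi)\sin\frac\vt2$ on $0\le\vt\le2\pi$, where $\eta\geq0$. There are no boundary terms, since $l$ and the test function both vanish at $\vt=0,2\pi$. The term containing $\chi_\rho''$ tends to $0$ as $\rho\to\infty$ by Lemma \ref{ends}(b). Since $|l|\ge|w|/\sup_\zeta q$, we obtain
\[
I''+I'\ge\frac{I}{4\sup_\zeta q}
\]
in the sense of distributions. In particular $I$ is a convex function of $-e^{-v}$. As $I\ge0$ and $I(0+)=0$, it is nondecreasing.

By Lemma \ref{small}, there is $v_1$ such that $I''+I'\ge I/v$ for $v>v_1$. For $\ve>0$ the function $I-\ve v$ tends to $-\infty$. Wherever it is positive on $(v_1,\infty)$, it satisfies
\[
(I-\ve v)''+(I-\ve v)'\ge I/v-\ve>0,
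\]
so it has no positive local maximum there. Hence $I-\ve v\le I(v_1)$ on $[v_1,\infty)$. Letting $\ve\to0$, we find that $I$ is constant on this interval. The differential inequality forces the constant to be $0$, and so $I\equiv0$.

Thus $q=q^*$ for every $\vt_0$. It follows that $q$, and hence $v$, is independent of $\vt$. By \eqref{ansatz}, $g$ is $\T$-invariant.
\end{proof}

\section{The moment polygon}

In this section $(g,v)$ is a $\T$-invariant normalized soliton on $M$, or on $M_N$ with $\theta=0$. The manifold is simply connected, so $Z=\na y$ for a $\T$-invariant function $y$ with $y(p_0)=0$. By \eqref{dV0},
\begin{equation}\label{yharm}
\D y=0 .
\end{equation}
The area of $C_j$ is $4\pi(y(p_{j+1})-y(p_j))$, so $y(p_j)=y_j$ in the notation of \eqref{yj}. Along $C_j$ we have $dv=\beta_j\,dy$.

Let $\phi\ge0$ be the convex piecewise linear function with $\phi(0)=0$ and slope $\beta_j$ on $[y_j,y_{j+1}]$. On $M$ it is defined on $\cI=(\inf y_j,\sup y_j)$, and it tends to $\infty$ at both ends of $\cI$ because $v$ is proper. On $M_N$ we take $\cI=\R$, with slope $N+\frac12$ to the right of $y_N$ and slope $-N-\frac12$ to the left of $y_{-N}$. The moment map $\mu=(v,y)$ sends $\{z=0\}$ onto the boundary of the polygon
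\[
P=\{(v,y):y\in\cI,\ v\ge\phi(y)\},
\]
and it sends $C_j$ onto the $j$-th edge. Let $\ell_j$ be the affine function on $P$ with $d\ell_j=dv-\beta_j\,dy$ that vanishes on this edge. The following description is standard in toric geometry (see \cite{Gui}).

\begin{lma}\label{poly}
The map $(s,\xi)\mapsto(v,y)$ is a diffeomorphism from $\R^2$ onto the interior of $P$. Its inverse is the gradient of a convex function $G(v,y)$. If $H$ is the Gram matrix of $E$ and $Z$, then $D^2G=H^{-1}$ and $\det H=q$.
\end{lma}

\begin{proof}
The Jacobian of the map is $H$, which is symmetric and positive definite. So the map is a diffeomorphism onto an open set. By \eqref{EZ}, the backward flow of $\na\ell_j=E-\beta_jZ$ takes each point of $M^\circ$ to $C_j$. Thus $\ell_j>0$ on $M^\circ$ for all $j$, and the image lies in the interior of $P$. It is closed in the interior because $v$ is proper, so it is the whole interior. The inverse map has the symmetric Jacobian $H^{-1}$ and is therefore a gradient. Finally, $E$ and $Z$ are orthogonal to $JE$ and $JZ$, so $\det H=q$ by \eqref{q}.
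\end{proof}

From now on we use $s$ as the time variable. It differs from $-f$ by $\log q$, and its level sets are moved into one another by the flow of $\na f$. Put
\[
U=\frac1q=e^{v-s},\qquad \cL V=V_{ss}+V_s+(\log V)_{yy}.
\]

\begin{lma}\label{Ueq}
The functions $(s,y)$ identify $M^\circ/\T$ with $\R\times\cI$. In these coordinates,
\begin{equation}\label{Uprop}
\cL U=0,\qquad U_s\le0,\qquad U\ge e^{\phi(y)-s},
\end{equation}
and $e^sU\to e^{\phi(y)}$ as $s\to-\infty$, locally uniformly in $y$.
\end{lma}

\begin{proof}
At fixed $y$ we have $\p s/\p v=G_{vv}=|\na s|^2$. This is at least $1$, because $\langle\na s,\na v\rangle=1$ and $|\na v|\le1$. Also $s\to-\infty$ as $v\downarrow\phi(y)$. This proves the first statement and the two inequalities. The last statement follows from Dini's theorem.

In the new coordinates $|\na s|^2=1/v_s$. Moreover $|\na y|^2=qG_{vv}=1/(Uv_s)$ and $\langle\na s,\na y\rangle=Zs=0$. Therefore
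\[
1=\D v=v_s+\frac{v_{ss}}{v_s}+\frac{v_{yy}}{Uv_s},
\]
that is, $U(v_{ss}+v_s^2-v_s)+v_{yy}=0$. This is the equation $\cL U=0$.
\end{proof}

\begin{lma}\label{comp}
Let $V>0$ be a smooth function with $(\log V)_{yy}>0$. If $\cL V\le0$, then $U/V$ has no interior local maximum with value greater than $1$. If $\cL V\ge0$, then $U/V$ has no interior local minimum with value less than $1$.
\end{lma}

\begin{proof}
At a local maximum with value $\lambda$, the function $\lambda V$ touches $U$ from above. So
\[
0=\cL U\le\cL(\lambda V)=\lambda\cL V+(1-\lambda)(\log V)_{yy}.
\]
At a local minimum the inequality is reversed. Both statements follow.
\end{proof}

\section{The obstruction}

In this section we show that (a) implies (b) in Theorem \ref{main}. By Lemma \ref{normal}, Theorem \ref{sym} and the invariance properties of (b), it is enough to establish the following proposition.

\begin{prop}\label{nec}
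If $M$ carries a $\T$-invariant normalized soliton, then \eqref{P} holds for some $c>0$.
\end{prop}

We start with a first lower bound for $U$.

\begin{lma}\label{low}
Let $A\in\cI$ be positive and let $D=\phi(A)$. Then
\[
U(s,y)\ge\frac{2(D-s)}{(A+2-y)^2}\qquad\text{for } s<D,\ y\le A .
\]
Consequently $\cI=\R$.
\end{lma}

\begin{proof}
Call the right hand side $V$. Then $\cL V=0$, $(\log V)_{yy}>0$ and $V\le(D-s)/2$. By \eqref{Uprop}, we have $U\ge V$ when $y=A$, when $y$ is near the left end of $\cI$, and when $s$ is very negative. Also $U/V\to\infty$ as $s\to D$. Lemma \ref{comp} gives $U\ge V$.

In particular $\phi(A)\le\frac12U(0,0)(A+2)^2$. As $\phi\to\infty$ at the right end of $\cI$, that end is $+\infty$. The left end is treated in the same way.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{nec}:}]
Let $m=U(0,0)$ and $b=\log(m+1)$. Set
\[
A_k=4^k,\qquad D_k=\phi(A_k),\qquad s_k=D_k-b,\qquad x_k=\frac{D_k}{A_k^2},\qquad m_k=\min_{|y|\le A_k}U(s_k,y).
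\]
We only consider $k$ so large that $s_{k-1}\geq0$. By convexity $D_{k+1}\ge4D_k$. Since $U_s\le0$, we have $m_k\le m$, and $U\ge m_k$ on $\{s\le s_k,\ |y|\le A_k\}$. Lemma \ref{low} with $A=A_{k+1}$ gives
\begin{equation}\label{mlow}
m_k\ge\frac{2(D_{k+1}-D_k)}{(5A_k+2)^2}\ge\frac{x_k}{6}.
\end{equation}

\noindent\textbf{Claim:} $m_{k-1}\ge m_k+\delta/12$, where $\delta=e^{-4(m+1)/x_k}$.

We compare $U$ with a travelling wave that enters from the right. Let $\gamma=2A_k/D_k$, and let $W(\tau)$ solve
\[
W'=\gamma W(W-m_k+\delta),\qquad W(0)=m_k .
\]
Both $W$ and $h=W-m_k+\delta$ stay positive, so $W'>0$ and $W''>0$. We have $h'=\gamma Wh$, $h(0)=\delta$ and $2\gamma A_k=4/x_k$. So for $0\le\tau\le2A_k$, as long as $W\le m+1$, we get $h\le\delta e^{\gamma(m+1)\tau}\le1$, and therefore $W<m+1$. Thus $W$ exists on $(-\infty,2A_k]$ and is less than $m+1$ there.

On the rectangle $[-b,s_k]\times[-A_k,A_k]$, define
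\[
V=W(\tau),\qquad\tau=y-A_k+\gamma(s_k-s)\le2A_k .
\]
Then $(\log V)_{yy}=\gamma W'=-V_s>0$ and $V_{ss}>0$, so $\cL V>0$. On the sides $s=s_k$ and $y=-A_k$ we have $\tau\le0$, so $V\le m_k\le U$. On the sides $s=-b$ and $y=A_k$, \eqref{Uprop} gives $U\ge m+1>V$. By Lemma \ref{comp}, $U\ge V$ on the rectangle.

If $s=s_{k-1}$ and $|y|\le A_{k-1}$, then $s_k-s\ge\frac34D_k$, and so $\tau\ge-\frac54A_k+\frac32A_k=\frac14A_k$. By the convexity of $W$ and \eqref{mlow},
\[
m_{k-1}\ge W(\tfrac14A_k)\ge m_k+\tfrac14A_k\gamma\,m_k\delta=m_k+\frac{m_k\delta}{2x_k}\ge m_k+\frac\delta{12}.
\]
This proves the claim.

Since $0<m_k\le m$, the claim shows that $\sum_ke^{-4(m+1)/x_k}<\infty$. Let $\nu_\pm(L)$ be the number of $j\ge1$ with $|y_{\pm j}|\le L$. The slope of $\phi$ on $[A_{k-1},A_k]$ is at least $\nu_+(A_{k-1})$, so
\[
x_k\ge\frac3{16}\,\frac{\nu_+(A_{k-1})}{A_{k-1}} .
\]
Hence \eqref{Psum} holds with $b=4$ and with $\nu_+$ in place of $\nu$. The same argument with $y$ replaced by $-y$ applies to $\nu_-$. As $\nu\le3\max(\nu_+,\nu_-)$ for large $L$, \eqref{Psum} holds for $\nu$.
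\end{proof}

\section{Existence}

We now assume \eqref{P} and take $\theta=0$. Then $y_j\to\pm\infty$ as $j\to\pm\infty$. Let $\phi$ and $P$ be the function and the polygon that Section 4 associates with the whole sequence $(y_j)$. Let $\phi_N$ be the function associated with $y_{-N},\dots,y_N$. Then
\begin{equation}\label{phis}
\tfrac12|y|\le\phi_N(y)\le\phi(y)\le|y|\,\nu(|y|),
\end{equation}
and $\phi_N=\phi$ on any given bounded interval once $N$ is large. The soliton on $M$ will be a limit of the following solitons.

\begin{lma}\label{finite}
For each $N\ge1$ there is a $\T$-invariant normalized soliton $(g_N,v_N)$ on $M_N$, with $\theta=0$, in which $C_j$ has area $\alpha_j$ for $-N\le j<N$. Moreover, there is a constant $C(N)$ such that
\begin{equation}\label{far}
v_N\le C(N)(1+|y|)\qquad\text{wherever } q\le1 .
\end{equation}
\end{lma}

\begin{proof}
The resolution $M_N\to\C^2/\Z_{2N+1}$ is given by $a_N=w_1^{2N+1}$, $b_{-N}=w_2^{2N+1}$ and $z=w_1w_2$. Under this map $E=\frac14r\p_r$, and $dV_0$ is a constant multiple of the Euclidean volume form. Any positive areas of the exceptional curves are realized by a K\"ahler class \cite{Kro}. Take the soliton of Theorem \ref{CD} with areas $\alpha_j/8$ and multiply it by $8$. We obtain a metric $g$ with $\na v=E$, and we choose $v(p_0)=0$.

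By uniqueness, the pull back of $g$ by an element of $\T$ is its pull back by the flow of $E$ for some time $\tau$. The first operation does not change $dV_g/dV_0$ at $p_0$, while the second multiplies it by $e^\tau$. So $\tau=0$ and $g$ is $\T$-invariant. The function $\log(dV_g/dV_0)+v$ is pluriharmonic and $\T$-invariant on $\Omega_0$, hence constant. After pulling back by the flow of $E$, we have $dV_g=16e^{-v}dV_0$.

For large $t=\log r^2$, the metric $g$ is uniformly equivalent to $\hat g$. The latter is uniformly equivalent to $dt^2$ plus the Berger metric on $\mathbb S^3/\Z_{2N+1}$ whose Hopf fibres have fixed length and whose base has radius $\sqrt t$. Comparing volume forms, we get $v=2t-\log t+O(1)$, so $v$ is proper. It also follows that $|\na y|=|Z|\le C\sqrt t$, and that $q=|z|^2e^{-v}$ is comparable to $t|w_1w_2|^2/r^4$.

Suppose that $q\le1$ at a point where $t$ is large. Then $\min_i|w_i|/r\le Ct^{-1/2}$, so the point is joined to $\{z=0\}$ by a path of bounded length on which $t$ is constant. Along this path $v$ changes by at most $C$, and $y$ by at most $C\sqrt v$. At its end, $v=\phi_N(y)\le(N+\frac12)|y|$. Hence $v\le C(1+|y|+\sqrt v)$ at the original point, which gives \eqref{far}.
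\end{proof}

Estimate \eqref{far} says that $U<1$ far out, but how far depends on $N$. The main step is to carry this bound inward to a fixed compact set. Unless indicated otherwise, constants are independent of $N$ from now on. We write $v$, $U$, $G$ for the objects attached to $g_N$.

\begin{prop}\label{key}
For every $S\ge1$ there is a constant $C$ such that, for all large $N$,
\[
s\ge6\log\big(v-\phi(y)\big)-C\qquad\text{on } M^\circ\cap\{v\le S\}.
\]
\end{prop}

\begin{lma}\label{crude}
Suppose that $U(s_1,y)\le m$ and $\phi(y)\le B$ whenever $|y-\bar y|\le A$. Then for all $s\le s_1$,
\[
U(s,\bar y)\le e^{B-s}+m+\frac{\pi^2}{2A^2}(s_1-s).
\]
\end{lma}

\begin{proof}
Let $\kappa=\pi/(2A)$ and
\[
V=\big(e^{B-s}+m+2\kappa^2(s_1-s)\big)\sec^2\big(\kappa(y-\bar y)\big).
\]
Then $\cL V=0$ and $(\log V)_{yy}>0$. The ratio $U/V$ is at most $1$ at $s=s_1$, and it tends to $0$ as $|y-\bar y|\to A$. By Lemma \ref{Ueq} and \eqref{phis}, its upper limit as $s\to-\infty$ is at most $1$, uniformly in $y$. So Lemma \ref{comp} gives $U\le V$.
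\end{proof}

Iterating Lemma \ref{crude} would suffice under \eqref{AKL}. To reach the sharp condition, we make the loss at each scale exponentially small. In the rest of the paper we set
\[
A_k=2^k,\qquad\sigma_k=A_{k+1}\nu(A_{k+1}),\qquad s_k=\sigma_k+k,\qquad x_k=\frac{s_{k+1}}{A_k^2}.
\]
By \eqref{phis}, $\phi\le\sigma_k$ on $[-A_{k+1},A_{k+1}]$. Also $s_k/A_k\to\infty$ and $x_k\le32\,\nu(A_{k+2})/A_{k+2}$. By \eqref{Psum}, there is $c_1>0$ with
\begin{equation}\label{sumx}
\sum_ke^{-c_1/x_k}<\infty .
\end{equation}
In particular $x_k\to0$.

\begin{lma}\label{iter}
There are constants $k_0$ and $C$ such that $U(s_k,y)\le C$ for all $k\ge k_0$, $|y|\le A_k$ and $N\geq1$.
\end{lma}

\begin{proof}
Let $m_*=\max(2,32c_1)$, and let $m_k$ be the larger of $m_*$ and $\max_{|y|\le A_k}U(s_k,y)$. If $U\ge1$ at a point $(s_k,y)$ with $|y|\le A_k$, then $s_k\le v\le C(N)(1+A_k)$ by \eqref{far}. This is impossible for large $k$. Thus, for each $N$, we have $m_k=m_*$ for all large $k$. In view of \eqref{sumx}, the lemma follows from the next claim.

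\noindent\textbf{Claim:} There is $k_0$, independent of $N$, such that for $k\ge k_0$,
\[
\log m_k\le\log m_{k+1}+2e^{-c_1/x_k}+e^{-k/4}.
\]

Write $m=m_{k+1}$ and $A=A_k/2$. For $\sigma_k\le s\le s_{k+1}$ and $|y|\le\frac32A_k$, Lemma \ref{crude} gives
\[
U(s,y)\le1+m+2\pi^2x_k\le2m,
\]
provided that $2\pi^2x_k\le1$. Fix $\bar y$ with $|\bar y|\le A_k$, and consider the rectangle $[\sigma_k,s_{k+1}]\times[\bar y-A,\bar y+A]$. There the function $u=\log(U/m)$ satisfies $u<1$, with $u\le0$ at $s=s_{k+1}$, and
\[
U(u_{ss}+u_s^2+u_s)+u_{yy}=0 .
\]
Put $\lambda=m_*A/(4s_{k+1})$ and $\gamma=2\lambda^2/m_*$. We take $k_0$ so large that also $\gamma\le\frac14$. Our barrier is $w=w_1+w_2$, where
\[
w_1=e^{\gamma(s_{k+1}-s)}\,\frac{\cosh\lambda(y-\bar y)}{\cosh\lambda A},\qquad w_2=e^{-(s-\sigma_k)/4}.
\]
On the boundary of the rectangle we have $u\le w$. Suppose that $u-w$ has a positive interior maximum. At that point $0<w<u<1$, so $U>m_*$. Moreover,
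\[
-w_s=\gamma w_1+\tfrac14w_2\le\tfrac14,\qquad w_{ss}\le\tfrac14|w_s|,\qquad w_s^2\le\tfrac14|w_s| .
\]
It follows that
\[
0\le U(w_{ss}+w_s^2+w_s)+w_{yy}\le-\frac{m_*}2\Big(\gamma w_1+\frac{w_2}4\Big)+\lambda^2w_1=-\frac{m_*w_2}{8},
\]
a contradiction. Hence $u\le w$, and
\[
u(s_k,\bar y)\le2e^{\gamma s_{k+1}-\lambda A}+e^{-k/4}=2e^{-m_*/(32x_k)}+e^{-k/4}.
\]
As $m_*\ge32c_1$, the claim is proved.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{key}:}]
On $\{v\le S\}$ we have $|y|\le2S$. Take $N$ so large that $\phi_N=\phi$ on $[-2S-1,2S+1]$, and fix $k\ge k_0$ with $A_k\ge2S+1$. Let $\Lambda\ge S$ be at least twice the Lipschitz constant of $\phi$ on this interval.

Consider a point of $M^\circ$ with $v\le S$, and let $d=v-\phi(y)\in(0,S]$. If $s\ge s_k$ there is nothing to prove. Otherwise, apply Lemma \ref{crude} with $s_1=s_k$, $\bar y=y$, $A=d/\Lambda\le1$ and $B=v-d/2$. After multiplying by $e^s$ and using Lemma \ref{iter}, we obtain
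\[
e^v(1-e^{-d/2})\le Ce^s\big(1+d^{-2}(s_k-s)\big)\le Cd^{-2}e^{s/2}.
\]
The left hand side is at least $d/C$. Hence $d^6\le Ce^s$.
\end{proof}

We next convert Proposition \ref{key} into control of the metrics. Pulling back $g_N$ by the flow of $Z$ preserves all of its properties above and adds a constant to $\xi$. We may therefore assume that $G=G_y=0$ at $(v,y)=(1,0)$. Fix a Hermitian metric $g_0$ on $M$.

\begin{lma}\label{equiv}
For every $S$ there are a compact set $K_S\subset M$ and a constant $C$ such that, for all large $N$, we have $\{v_N\le S\}\subset K_S$ and $C^{-1}g_0\le g_N\le Cg_0$ on $\{v_N\le S\}$.
\end{lma}

\begin{proof}
We have $|y|\le2v$. So by \eqref{yharm} and Lemma \ref{bern}, with a cutoff function depending only on $v$, the norm $|\na y|$ is uniformly bounded on each sublevel set of $v$. The same is then true of $H$ and of $q=\det H$. Together with Proposition \ref{key}, this gives
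\begin{equation}\label{Gv}
|G_v|=|s|\le C+6\,\big|\log(v-\phi(y))\big|
\end{equation}
on each sublevel set. On a compact subset of the interior of $P$, it follows that $q\ge C^{-1}$ and $|D^2G|\le C$. By our normalization, $G$ is bounded there. Integrating \eqref{Gv} in $v$ downward from $v=S+1$, we conclude that for every $S$ and all large $N$,
\begin{equation}\label{Gbd}
|G|\le C(S)\qquad\text{on }\operatorname{int}P\cap\{v\le S\}.
\end{equation}

Let $P^j$ be the part of $P$ on which $\ell_i>0$ for all $i\ne j-1,j$. In the affine coordinates $(\ell_{j-1},\ell_j)$, it is a relatively open subset of the closed positive quadrant. If $K\subset P^j$ is compact and $N$ is large, then $\mu^{-1}(K)\subset\Omega_j$. In these coordinates \eqref{logs} reads
\[
\frac{\p G}{\p\ell_{j-1}}=\log|a_j|^2,\qquad\frac{\p G}{\p\ell_j}=\log|b_j|^2 .
\]
There is $\ve>0$ such that every point of $K\cap\operatorname{int}P$ stays in $\operatorname{int}P$ when either coordinate is increased by $\ve$. By convexity and \eqref{Gbd}, both derivatives are at most $C/\ve$ on $K\cap\operatorname{int}P$. Applying this to a slightly larger compact set and using the density of $M^\circ$, we get
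\begin{equation}\label{abbd}
|a_j|+|b_j|\le C(K)\qquad\text{on }\mu^{-1}(K).
\end{equation}

Choose a smooth function $0\le\eta(v,y)\le1$ that equals $1$ on $K$ and whose restriction to $P$ has compact support in $P^j$. By \eqref{basic}, \eqref{yharm} and the bound on $|\na y|$, we have $|\na\eta|+|\D\eta|\le C$. The real and imaginary parts of $a_j$ and $b_j$ are harmonic, so by \eqref{EZ} they satisfy equations of the form $\D F=\lambda F$. By \eqref{abbd}, applied on the support of $\eta$, and Lemma \ref{bern}, their gradients are bounded on $\mu^{-1}(K)$. This means that $g_N$ is bounded below there by a multiple of the Euclidean metric of $\Omega_j$. Since $dV_{g_N}\le16\,dV_0$, it is also bounded above by such a multiple.

The set $P\cap\{v\le S\}$ is covered by finitely many compact sets $K\subset P^j$, and the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}:}]
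We saw in Section 5 that (a) implies (b). Assume (b), and consider the solitons $(g_N,v_N)$ above.

We first show that $v_N$ is locally uniformly bounded on $M$. We have $v_N(p_j)=\phi(y_j)$. By Lemma \ref{equiv} and $|\na v_N|\le1$, the norm $|dv_N|_{g_0}$ is uniformly bounded on $\{v_N\le\phi(y_j)+1\}$. So this set contains a fixed neighbourhood of $p_j$ for all large $N$. Since no $\beta_j$ vanishes, every point $x\in M$ converges to some $p_j$ under the backward flow of $E$. Hence a neighbourhood of $x$ flows into the chosen neighbourhood of $p_j$ in some time $T$ independent of $N$. As $Ev_N\le1$, we get $v_N\le\phi(y_j)+1+T$ near $x$.

By Lemma \ref{equiv}, the metrics $g_N$ are therefore uniformly equivalent to $g_0$ on each compact subset of $M$. Let $\Phi_\tau$ be the flow of $-E$. The same equivalence holds for the K\"ahler Ricci flows $\Phi_\tau^*g_N$, $0\le\tau\le1$. We now use the interior estimates of Sherman-Weinkove \cite[Corollary 1.2]{SW}. They state that a K\"ahler Ricci flow on a ball, which stays uniformly equivalent to a fixed K\"ahler metric, has bounded derivatives of every order on a smaller ball at positive times. The bounds depend only on the equivalence constant, the fixed metric, the balls, the time and the order. So a subsequence of $(g_N,v_N)$ converges in $C^\infty_{loc}(M)$ to a K\"ahler metric $g$ and a function $v\geq0$ with
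\[
\na v=E,\qquad dV_g=16e^{-v}dV_0,\qquad|\na v|\le1 .
\]
Thus $g$ is a steady gradient K\"ahler Ricci soliton with $f=-v$, and $C_j$ has area $\alpha_j$ for every $j$. Since $\{v<S\}\subset K_S$, the potential is proper. A proper function with bounded gradient forces the metric to be complete. This proves (a).
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{LIL}:}]
In the first case $\nu(L)\le CL/\log\log L$ for large $L$. The exponential in \eqref{P} is then at most $(\log L)^{-c/C}$, and the integral converges for $c>C$. In the second case $\nu(L)\log\log L/L\to\infty$. For every $c$, the exponential is eventually at least $(\log L)^{-1}$, and the integral diverges.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{vol}:}]
By Lemma \ref{normal} and Theorem \ref{sym}, we may assume that the soliton is normalized and $\T$-invariant. By Lemma \ref{poly}, $dV_g=dv\,dy\,d\varsigma\,d\vt$. So $\mathcal V(S)$ is $16\pi^2$ times the area of $P\cap\{v\le S\}$. By convexity, this area is comparable to $S$ times the length of the interval $\{\phi\le S\}$.

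The slopes of $\phi$ are unbounded in both directions, so $|y|=o(\phi(y))$. By Theorem \ref{main} we have $\nu(L)=o(L)$, so $\phi(y)=o(y^2)$. This proves the two limits. For $p>0$, the areas $\alpha_j=(1+|j|)^p$ satisfy \eqref{P}, and $\phi(y)$ is comparable to $|y|^{(p+2)/(p+1)}$ for large $|y|$. The corresponding exponent $\gamma=1+\frac{p+1}{p+2}$ takes every value in $(\frac32,2)$.
\end{proof}

\end{document}
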